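\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Algebraic level curves of harmonic and meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We settle the algebraic case of the level-curve problem of Flatto, Newman
and Shapiro: on which curves can a nonzero harmonic function on the plane
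vanish? We prove that such a function exists for a finite union of
algebraic arcs exactly when $\im P$ or $\im\cos\sqrt P$ vanishes there for
some nonconstant polynomial $P$. We also determine the algebraic arcs on
which a meromorphic function can be real, and we solve Lysenko's problem of
describing the algebraic equivalence relations on $\C$ with a meromorphic
first integral. The proof parametrizes a proper correspondence at infinity
and uses traces to pass from a formal normal form there to a global one.
\end{abstract}

\section{The problem and the result}\label{sec:introduction}

An \emph{algebraic arc} is a regular real-analytic arc in $\C=\R^2$ on which
a nonzero real polynomial in two variables vanishes. Apart from finitely many
points, a real algebraic curve is a finite union of such arcs. Our harmonic
and meromorphic functions are defined on the whole plane. A meromorphic
function is \emph{real} on a set if it maps that set into $\R\cup\{\infty\}$.

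In 1966, Flatto, Newman and Shapiro \cite{FNS} took up the question of which
curves lie in the zero set of a nonzero harmonic function. They treated
conics, and showed that $y=x^2$ occurs while $y=x^3$ does not. For a curve
with a polynomial parametrization, the question leads to the equation
$A\circ p=B\circ q$ with polynomials $p,q$. Flatto \cite{Flatto} solved it for
entire $A,B$ and $\deg p=\deg q$, and Hansen--Shapiro \cite{HS} obtained
further nonexistence results. Lysenko \cite{Lysenko} solved it for meromorphic
$A,B$, allowing $p,q$ to be functions on a compact Riemann surface with one
common pole and no others. These theorems concern curves with a single place
at infinity.

We give the answer for all algebraic curves, irreducible or not. Nothing is
assumed about the growth of the harmonic function.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a finite union of algebraic arcs. A nonzero harmonic function
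vanishes on $\gamma$ if and only if one of the harmonic functions
\[
 \im P(z),\qquad \im\cos\sqrt{P(z)}
\]
vanishes on $\gamma$ for some nonconstant polynomial $P\in\C[z]$.
\end{theorem}

\begin{corollary}\label{cor:parabola}
An algebraic arc lies in the zero set of a nonzero harmonic function if and
only if a nonconstant polynomial maps it into a line or a parabola.
\end{corollary}

\begin{proof}
The entire function $\cos\sqrt x$ is real exactly on the real axis and on the
parabolas $\re\sqrt x=\pm j\pi$, $j\ge1$. If $P$ maps the arc into this
countable union, then by analyticity it maps the arc into one member.
Conversely, a complex affine map carries any line or parabola onto a member.
\end{proof}

Poles allow further curves. Put $\Sigma_n=\{(1+is)^n:s\in\R\}$. Thus $\Sigma_2$
is a parabola, and squaring maps $\Sigma_n$ onto $\Sigma_{2n}$.

\begin{theorem}\label{thm:mero}
A nonconstant meromorphic function is real on an algebraic arc $\gamma$ if and
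only if a nonconstant rational function is real on $\gamma$, or a nonconstant
polynomial maps $\gamma$ into an ellipse, into $\Sigma_4$, or into $\Sigma_6$.
\end{theorem}

Both theorems rest on the solution of a problem posed by Lysenko in 1996
\cite[Section~0.1]{Lysenko}. Call an equivalence relation $R\subset\C^2$ on
$\C$ \emph{algebraic} if it is a finite or countable union of algebraic
curves. A \emph{first integral} of $R$ is a nonconstant meromorphic function
that is constant on each class. Lysenko asked for a description of all
algebraic equivalence relations with a first integral. Below, a \emph{motion}
is a map $u\mapsto\epsilon u+b$ with $|\epsilon|=1$, and lattices have rank two.

\begin{theorem}\label{thm:relations}
The algebraic equivalence relations with a first integral are exactly the
following.
\begin{enumerate}
\item[\textup{(a)}] The relations $H(z)=H(z')$, where $H$ is a nonconstant
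rational function.
\item[\textup{(b)}] The relations $H(z)=H(z')$, where $H$ is a nonconstant
locally uniform limit on $\C$ of $Q_j\circ\dots\circ Q_1$, for a sequence of
polynomials $Q_j$.
\item[\textup{(c)}] The relations
\begin{equation}\label{eq:model}
 \{(z,z'):P(z)=\Theta(u),\ P(z')=\Theta(\alpha u)
   \text{ for some }u\in\C,\ \alpha\in\Gamma\},
\end{equation}
where $P$ is a nonconstant polynomial and either
\begin{itemize}
\item $\Theta(u)=u^n$ with $n\in\{1,2,3,4,6\}$, and $\Gamma$ is an infinite
discrete group of motions containing $u\mapsto e^{2\pi i/n}u$; or
\item $\Theta(u)=\cos u$, and $\Gamma=\{u\mapsto\pm u+b:b\in\Omega\}$ for a
lattice $\Omega$ containing $2\pi$.
\end{itemize}
\end{enumerate}
\end{theorem}

The plan resembles Li's solution of Erd\H{o}s's problem on maximum-modulus
points \cite{Li}. Write $A^\sharp(z)=\overline{A(\bar z)}$. Li regards a point
where $A=zf'/f$ is real as a pair $(z,\bar z)$ of the correspondence
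$A(z)=A^\sharp(w)$. Properness gives complete finite lists of local
parametrizations, and information obtained at one distinguished point is then
continued through the correspondence. We work on algebraic
components, with infinity as the distinguished point.

The parametrizations at infinity generate a group of germs. Since the fibers of
$A$ are discrete, this group is affine in a suitable formal coordinate. The main
difficulty is to show that the coordinate is algebraic. We do so by summing over
all branches of a curve at infinity. By properness, this sum respects the
splitting of a series into a polynomial and a negative part, and that severely
restricts the negative parts. Analytic continuation then recovers the whole
relation.

\section{Properness and branches at infinity}\label{sec:proper}

From now on, a \emph{curve} is an irreducible algebraic curve in $\C^2$.
Meromorphic functions take values in the Riemann sphere.

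\begin{lemma}\label{lem:proper}
Let $A$ and $B$ be transcendental meromorphic functions. If $A(z)=B(w)$ on a
curve $X$, then both coordinate projections of $X$ are proper.
\end{lemma}

\begin{proof}
Neither coordinate is constant on $X$. Suppose that $z=\infty$ and
$w=w_0\in\C$ at a point of the smooth compactification of $X$. Every
neighborhood of that point projects onto a neighborhood of $z=\infty$. Hence
$A(z)\to B(w_0)$ as $z\to\infty$, and $A$ is rational, a contradiction. By
symmetry, $z$ and $w$ have the same poles.
\end{proof}

We call such a curve \emph{proper}. Its equation has constant leading
coefficient in each variable, and both projections are onto.

Put $z=e^\zeta$ and $z^s=e^{s\zeta}$. We use the fields of formal series
\[
 L_m=\C((z^{-1/m})),\qquad L=\bigcup_m L_m,\qquad K=L_1.
\]
The \emph{degree} of a nonzero series is its largest exponent. By Puiseux's
theorem, $L$ is algebraically closed, and its elements that are algebraic over
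$\C(z)$ converge for large $\re\zeta$. Let $\mathcal J$ be the group, under
composition, of germs
\begin{equation}\label{eq:germ}
 g(\zeta)=\kappa\zeta+c+\sum_{j\ge1}c_jz^{-j/m},
 \qquad \kappa\in\Q_{>0},\quad m\ge1,
\end{equation}
that converge in some right half-plane. It acts on $L$ by substitution, and on
forms $\psi\,d\zeta$ with $\psi\in L$ by pullback. The fixed field of
$\tau(\zeta)=\zeta+2\pi i$ is $K$.

A \emph{germ of} a proper curve $X$ is an element $g\in\mathcal J$ with
$(e^\zeta,e^{g(\zeta)})\in X$ for large $\re\zeta$. The roots in $L$ of the
equation of $X$ have positive degree. That equation can therefore be written as
\begin{equation}\label{eq:roots}
 \prod_{i=1}^d\bigl(w-e^{g_i}\bigr)=0,
\end{equation}
and the germs of $X$ are exactly the $\tau^kg_i$, $k\in\Z$. This set of germs is
also stable under composition with $\tau$ on the right.

Let $Y$ be another proper curve, with roots $e^{h_j}$. The \emph{composite} of
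$X$ and $Y$ consists of the pairs $(z,z')$ such that $(z,w)\in X$ and
$(w,z')\in Y$ for some $w$. It is the zero set of the resultant
\begin{equation}\label{eq:composite}
 \prod_{i,j}\bigl(z'-e^{h_j\circ g_i}\bigr)\in\C[z,z'].
\end{equation}
It is thus a finite union of proper curves, whose germs are the composites of
germs of $X$ and $Y$.

Until the proof of Theorem~\ref{thm:relations}, fix an algebraic equivalence
relation $R$ with a transcendental first integral $A$. Its curves are proper by
Lemma~\ref{lem:proper}. Define its \emph{germ group} by
\[
 G=\{g\in\mathcal J:(e^\zeta,e^{g(\zeta)})\in R\text{ for large }\re\zeta\}.
\]
This group contains $\tau$. By countability and the identity theorem, each of
its elements is a germ of exactly one curve of $R$. By \eqref{eq:composite},
finitely many curves of $R$ generate an algebraic equivalence relation whose
germ group is generated by their germs.

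\section{Discrete fibers and the germ group}\label{sec:discrete}

Each $g\in G$ preserves $A\circ\exp$ on its half-plane of convergence. The fibers
of this function have no finite accumulation point. We apply this fact twice.

First, every $g\in G$ has $\kappa=1$ in \eqref{eq:germ}. Otherwise, after
inversion, we may assume $\kappa>1$. On a half-plane $\re\zeta>r$, we have
$\re g(\zeta)\ge\re\zeta$, and $g^{-1}$ is injective with
$|(g^{-1})'|\le\theta<1$. Take $\re\zeta_0>r+2\pi$. Pulling back along the orbit
of $\zeta_0$ defines points
\[
 \zeta_j=g^{-j}\bigl(g^j(\zeta_0)+2\pi i\bigr),\qquad
 0<|\zeta_j-\zeta_0|\le2\pi\theta^j.
\]
They all lie in the fiber of $\zeta_0$, which is impossible.

Consequently, the constant term $c(g)$ defines a homomorphism $G\to\C$. Let $G_0$
be its kernel. A nonidentity element of $G_0$ has the form
\begin{equation}\label{eq:parabolic}
 g(\zeta)=\zeta+a(g)z^{-q}+\cdots,\qquad a(g)\ne0,\quad q\in\Q_{>0}.
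\end{equation}
We put $a(1)=0$. The second application is due to Lysenko
\cite[Theorem~1]{Lysenko}; we include a proof.

\begin{lemma}\label{lem:discrete}
The exponent $q$ is the same for all nonidentity elements of $G_0$. The map $a$
is an isomorphism of $G_0$ onto a discrete subgroup of $\C$.
\end{lemma}

\begin{proof}
Fix $g$ as in \eqref{eq:parabolic}, and use $x=z^q/(qa(g))$ as a coordinate,
with $x$ in a right half-plane. For some $\delta>0$,
\[
 g^{\pm1}(x)=x\pm1+O(|x|^{-\delta}),\qquad
 (g^{\pm1})'(x)=1+O(|x|^{-1-\delta}).
\]
Choose $x_0$ with large real part, and put $x_j=g^j(x_0)$. Then
$\re x_j\ge\re x_0+j/2$, so the errors in the derivatives on the unit disks about
the $x_j$ have a small sum. It follows that $g^{-j}$ is defined, injective and
$2$-Lipschitz on $|x-x_j|<1/2$. Choose $0<\eta<1/2$ so that $x_0$ is the only
point of its fiber in $|x-x_0|<2\eta$. Then $x_j$ is the only point of that fiber
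in $|x-x_j|<\eta$.

Let $h\in G_0\setminus\{1\}$ have exponent $q'$. In our coordinate,
$h(x)-x\sim(a(h)/a(g))z^{q-q'}$. For large $j$, the point $h(x_j)$ differs from
$x_j$ and lies in the same fiber. Hence $q'\le q$, and $|a(h)|\ge\eta|a(g)|$ if
$q'=q$. Exchanging $g$ and $h$ gives $q'=q$. The map $a$ is therefore additive
and injective, with discrete image.
\end{proof}

Call $g\in G$ \emph{aperiodic} if $g\in G_0\setminus\{1\}$ or
$c(g)\notin2\pi i\Q$. Positive powers of an aperiodic germ are aperiodic.

\begin{lemma}\label{lem:constant}
A series in $L$ that is invariant under an aperiodic germ $g$ is constant.
Hence any two nonzero $g$-invariant forms are proportional.
\end{lemma}

\begin{proof}
After subtracting a constant and scaling, a nonconstant series is
$\psi=z^s+\cdots$ with $s\in\Q\setminus\{0\}$. In the two cases,
$\psi\circ g-\psi$ has leading term $s\,a(g)z^{s-q}$ or $(e^{sc(g)}-1)z^s$.
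Neither is zero. The quotient of two invariant forms is an invariant series.
\end{proof}

If $G_0$ is trivial, then $G$ is abelian. Every $g\in G$ commutes with $\tau$,
so $e^g=\lambda(g)z+\cdots$ belongs to $K$. The \emph{multiplier}
$\lambda(g)=e^{c(g)}$ identifies $G/\langle\tau\rangle$ with a subgroup
$\Lambda\subset\Cs$. This leaves three cases:
\begin{enumerate}
\item[(I)] $G_0$ is trivial and $\Lambda$ consists of roots of unity;
\item[(II)] $G_0$ is nontrivial;
\item[(III)] $G_0$ is trivial and $\Lambda$ has an element of infinite order.
\end{enumerate}

\section{Traces and finite classes}\label{sec:traces}

Let $K_-\subset K$ be the space of series with only negative exponents, so that
$K=\C[z]\oplus K_-$. For a curve $X\subset R$ with equation \eqref{eq:roots},
define
\[
 T_X\psi=\sum_{i=1}^d\psi\circ g_i\qquad(\psi\in K).
\]
The sum is invariant under $\tau$, hence lies in $K$. It has only negative
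exponents if $\psi$ does. Since \eqref{eq:roots} is monic over $\C[z]$, the power
sums of its roots are polynomials. Thus
\begin{equation}\label{eq:splitting}
 T_X\,\C[z]\subset\C[z],\qquad T_XK_-\subset K_-.
\end{equation}
We will use \eqref{eq:splitting} in cases (II) and (III). In case (I), the
product of the roots is enough.

\begin{proposition}\label{prop:finite}
In case \textup{(I)}, any finitely many curves of $R$ generate a relation
$P(z)=P(z')$, where $P$ is a nonconstant polynomial. The relation $R$ has the
form \textup{(b)}. Conversely, every relation of the form \textup{(b)} is
algebraic.
\end{proposition}

\begin{proof}
The multipliers of the chosen curves generate a finite group, say of order $d$.
The generated relation therefore has an equation
$\prod_{i=1}^d(z'-e^{g_i})=0$, where the $g_i$ form a group modulo
$\langle\tau\rangle$. The product $P=\prod e^{g_i}$ is a polynomial of degree
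$d$, and it is invariant under that group. The $e^{g_i}$ are consequently all the
roots of $P(z')=P(z)$. This proves the first assertion.

It follows that $R$ is an increasing union of relations $P_j(z)=P_j(z')$. Each
$P_{j+1}$ is a polynomial in $P_j$. Choose $z_0,z_1$ with $A(z_0)\ne A(z_1)$, and
normalize $P_j(z_0)=0$, $P_j(z_1)=1$. Let $D$ be the union of the fibers of $A$
through these two points. Outside the closed discrete set $D$, the $P_j$ omit $0$
and $1$, so they form a normal family by Montel's theorem.

No subsequence tends to infinity there. Indeed, take a closed disk about $z_0$
that contains no other point of $D$. If $|P_j|>1$ on its boundary, Rouch\'e's
theorem gives a root of $P_j=1$ inside, which is impossible. A subsequence
therefore converges on $\C\setminus D$, and on all of $\C$ by the maximum
principle. Its limit $H$ has $H(z_0)=0$ and $H(z_1)=1$.

Now let $H$ be any nonconstant limit of polynomials
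$P_j=Q_j\circ\dots\circ Q_1$. It is constant on the fibers of each $P_j$. If
$H(z)=H(z')$, Hurwitz's theorem gives $z_j'\to z'$ with $P_j(z_j')=P_j(z)$. Then
$H(z_j')=H(z')$, so $z_j'=z'$ for large $j$. Thus $H(z)=H(z')$ is exactly the union
of the relations $P_j(z)=P_j(z')$. Both remaining assertions follow.
\end{proof}

\section{Germs tangent to the identity}\label{sec:parabolic}

Assume case (II), and put $\epsilon(f)=e^{qc(f)}$ for $f\in G$. Conjugation gives
$a(fgf^{-1})=\epsilon(f)a(g)$ for $g\in G_0$. Multiplication by $\epsilon(f)$ is
thus an automorphism of the nonzero discrete group $a(G_0)$. Its order is
$1,2,3,4$ or $6$, so $\epsilon(f)^{12}=1$. In particular, $c(G)$ is cyclic and $G$
is finitely generated. One denominator $m$ in \eqref{eq:germ} then serves for all
of $G$.

We first construct a formal coordinate. Fix $g\in G_0\setminus\{1\}$. A germ
tangent to the identity is the time-one map of a formal vector field
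\cite[Chapter~I]{IY}. The dual form
\[
 \omega=\bigl(z^q/a(g)+\cdots\bigr)\,d\zeta
\]
has its coefficient in $L_m$ and is $g$-invariant. For $f\in G$, the form
$f^*\omega$ is invariant under $f^{-1}gf$. Since $G_0$ is abelian,
Lemma~\ref{lem:constant} and the leading terms show that $G_0$ fixes $\omega$.
Since $G_0$ is normal, the same lemma then gives $f^*\omega=\epsilon(f)\omega$ for
all $f\in G$. Termwise integration yields $u\in\rho\zeta+L_m$, with $\rho\in\C$,
such that
\begin{equation}\label{eq:affine}
 u\circ f=\epsilon(f)u+b(f)\qquad(f\in G).
\end{equation}
For $h\in G_0$, we have $\epsilon(h)=1$ and $b(h)=a(h)/a(g)$.

The coefficient $\rho$ is zero. Otherwise \eqref{eq:affine} forces
$\epsilon\equiv1$. Then $\omega$ is $\tau$-invariant, and
$u\in P(z)+\rho\zeta+K_-$ for a nonconstant polynomial $P$. By \eqref{eq:affine},
$P(z')-P(z)$ is bounded on every branch at infinity of every curve of $R$. It is
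therefore constant on each curve. Hence $dP$ is $g$-invariant and proportional to
$\omega$, which contradicts $\rho\ne0$. Thus $u\in L_m$.

Next we average. The element $\tau^m$ is central, and the action of $G$ on $L_m$
factors through $G'=G/\langle\tau^m\rangle$. The group $G_0$ embeds in $G'$ with
finite index. Choose finitely many curves of $R$ whose germs generate $G$. Let $S$
be the finite image of all their germs in $G'$, and set
\[
 E\psi=\frac1{|S|}\sum_{s\in S}\psi\circ s\qquad(\psi\in L_m).
\]
Since $S\tau=S$, the operator $E$ maps $L_m$ into $K$. On $K$ it is a constant
multiple of a sum of operators $T_X$. By \eqref{eq:splitting}, it preserves
$\C[z]$ and $K_-$.

\begin{lemma}\label{lem:injective}
The operator $1-E$ is injective on $K_-$.
\end{lemma}

\begin{proof}
The group ring $\C[G']$ acts on $L_m$ on the right by substitution, and $1-E$ is
the action of $\Delta=1-|S|^{-1}\sum_{s\in S}s$.

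Left multiplication by $\Delta$ is injective on $\C[G']$. To see this, suppose
that $\Delta x=0$ with $x\ne0$. The coefficients satisfy
$x(f)=|S|^{-1}\sum_s x(s^{-1}f)$. The finite nonempty set where $|x|$ is largest
is then mapped into itself, hence onto itself, by every $s^{-1}$. This is
impossible, because $S$ generates an infinite group.

Now $\C[G']$ is a free right module of finite rank over the commutative domain
$\C[G_0]$, and left multiplication by $\Delta$ is an injective endomorphism of
this module. Its determinant $\delta=\sum_{h\in G_0}\delta_hh$ is nonzero. The
adjugate matrix supplies $\Delta'\in\C[G']$ with $\Delta\Delta'=\delta$.

Suppose that $\psi\in K_-$ and $(1-E)\psi=0$. Then $\delta$ also annihilates
$\psi$. Since $h\in G_0$ is tangent to the identity and translates $u$ by $b(h)$,
Taylor's formula gives
\[
 0=\sum_h\delta_h\,\psi\circ h
  =\sum_{j\ge0}\frac{\beta_j}{j!}\,\frac{d^j\psi}{du^j},
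 \qquad \beta_j=\sum_h\delta_h\,b(h)^j.
\]
The numbers $b(h)$ are distinct, so some $\beta_j$ is nonzero. The derivation
$d/du$ lowers each negative degree by exactly $q$. If $\psi\ne0$, the leading
term of the first nonzero summand cannot cancel. Hence $\psi=0$.
\end{proof}

By \eqref{eq:affine}, $E$ acts on the polynomials in $u$ of degree at most $12$ by
a triangular matrix. The diagonal entry belonging to $u^{12}$ is $1$. There is
therefore a polynomial $Q$ of degree $12$ with $(1-E)^{13}Q(u)=0$. Expanding this
equation shows that $Q(u)\in E(L_m)\subset K$. The component of $Q(u)$ in $K_-$ is
also annihilated by $(1-E)^{13}$, so it vanishes by Lemma~\ref{lem:injective}. We
obtain
\begin{equation}\label{eq:algebraic}
 Q(u)=P_0(z),\qquad P_0\in\C[z].
\end{equation}
In particular, $u$ is integral over $\C[z]$ and converges.

It remains to find the conjugates of $u$. Let $\sigma$ be an automorphism over
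$\C(z)$ of the algebraic closure of $\C(z)$ in $L$. The equation $Q(\psi)=Q(x)$ has
twelve solutions $\psi_i\in\C((1/x))$, each of degree one. Number them so that
$\sigma u=\psi_1(u)$. For $h\in G_0$, the series $\sigma(e^h)$ and $e^h$ are roots of
the same curve. Thus $\sigma(e^h)=e^f$ for some $f\in G$. Substitute $h$ in
\eqref{eq:algebraic} and apply $\sigma$ to get
\[
 Q\bigl(\sigma u+b(h)\bigr)=P_0(e^f)=Q\bigl(\epsilon(f)u+b(f)\bigr).
\]
Hence $\psi_1(x)+b(h)=\psi_i(\epsilon(f)x+b(f))$ for some $i$. Since $G_0$ is
infinite, two distinct elements $h,h'$ give the same pair $(i,\epsilon(f))$.
Comparing their identities gives a constant $\beta$ with
\[
 \psi_1(x+\beta)-\psi_1(x)=b(h)-b(h')\ne0.
\]
Thus $\beta\ne0$. If $x^{-k}$ were the first negative power in $\psi_1$, the left
side would contain $x^{-k-1}$. So $\psi_1$ is affine.

The extension $\C(z,u)/\C(z)$ is therefore Galois, and its group acts on $u$ as a
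finite group of affine maps. Such a group consists of the rotations of order
dividing some $n$ about one point. Add a constant to $u$ to move that point to
zero. Then $u^n$ lies in $\C(z)$ and is integral over $\C[z]$. We have proved the
following statement.

\begin{proposition}\label{prop:power}
In case \textup{(II)}, there are $n\ge1$, a nonconstant polynomial $P$, and a series
$u\in L$ with $u^n=P(z)$ and $[\C(z,u):\C(z)]=n$. The group $G$ acts on $u$ by the
motions \eqref{eq:affine}, with $\epsilon^{12}=1$. Infinitely many of these motions
are translations.
\end{proposition}

\section{Multipliers of infinite order}\label{sec:multipliers}

Assume case (III). Choose an aperiodic germ $g$, and let $X$ be its curve. Since
$\lambda(g)$ is not a root of unity, the equation $y\circ g=\lambda(g)y$ can be
solved term by term with $y=z+\cdots\in K$. For $f\in G$, the quotient $(y\circ f)/y$
is $g$-invariant. Lemma~\ref{lem:constant} gives $y\circ f=\lambda(f)y$.

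For a curve $Y\subset R$, let $\Lambda_Y$ be the finite set of multipliers of its
germs. These sets partition $\Lambda$, and
\[
 T_Yy^j=\Bigl(\sum_{\lambda\in\Lambda_Y}\lambda^j\Bigr)y^j\qquad(j\in\Z).
\]
Call a finite union of sets $\Lambda_Y$ \emph{saturated}. Let $\Lambda_0$ be the
group generated by $\Lambda_X=\{\lambda_1,\dots,\lambda_d\}$, and let $N$ be the order
of its torsion subgroup. The polynomial part of $y^N$ has the form
\[
 P_0(z)=y^N+\sum_{j<0}a_jy^j.
\]
Fix $j<0$ with $a_j\ne0$, if there is one. We will show that $j=-N$. By
\eqref{eq:splitting}, $T_Y$ multiplies the component of $y^N$ in $K_-$ by the same
number as $y^N$ itself. Hence
\begin{equation}\label{eq:characters}
 \sum_{\lambda\in S}\lambda^j=\sum_{\lambda\in S}\lambda^N
 \qquad\text{for every saturated }S.
\end{equation}

Schur's multiplier argument \cite[Section~23]{Wielandt} provides many saturated sets.
Let $S\subset\Lambda_0$ be saturated, and let $p$ be a prime not dividing $N$. Write
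$r(\lambda)$ for the number of $p$-tuples in $S$ with product $\lambda$. This is the
multiplicity of the corresponding root in the $p$-fold composite
\eqref{eq:composite} of the curves belonging to $S$. Factoring that polynomial shows
that $r$ is constant on each $\Lambda_Y$. Cyclic permutation of the tuples gives
\[
 r(\lambda)\equiv\#\{s\in S:s^p=\lambda\}\pmod p.
\]
The right side is $0$ or $1$, since $\Lambda_0$ has no element of order $p$. Therefore
$\{s^p:s\in S\}$ is saturated.

By iteration, $\lambda_1^k,\dots,\lambda_d^k$ are distinct and form a saturated set for
every positive $k$ prime to $N$. Apply \eqref{eq:characters} with $k=1+N\nu$,
$\nu\ge0$. The sequences $(\xi^\nu)_{\nu\ge0}$, $\xi\in\Cs$, are linearly independent,
so
\[
 \sum_{i:\,\lambda_i^{jN}=\xi}\lambda_i^j
 =\sum_{i:\,\lambda_i^{N^2}=\xi}\lambda_i^N\qquad(\xi\in\Cs).
\]
Every term has modulus $|\xi|^{1/N}$. The terms on the right are all equal, by the
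choice of $N$. The left sum thus has at least as many terms as the right. Over all
$\xi$, each side has $d$ terms, so the lists $(\lambda_i^{jN})$ and $(\lambda_i^{N^2})$
agree up to order. Take a nonzero homomorphism $\chi:\Lambda_0\to\Z$ and sum $|\chi|$
over each list. This gives $|j|=N$. Consequently,
\begin{equation}\label{eq:joukowski}
 P_0(z)=y^N+a_{-N}y^{-N}.
\end{equation}

The coefficient $a_{-N}$ is nonzero. Otherwise $P_0(z')=\mu P_0(z)$ on $X$, where
$\mu=\lambda(g)^N$ is not a root of unity. Transposing $X$ if necessary, assume
$|\mu|\le1$. Both projections of $X$ are onto. A point $z_0$ with $P_0(z_0)\ne0$ is
therefore equivalent to points $z_k$ with $P_0(z_k)=\mu^kP_0(z_0)$. These form an
infinite bounded subset of a fiber of $A$, which is impossible.

By \eqref{eq:joukowski}, both $y^N$ and $y^{-N}$ are integral over $\C[z]$. They cannot
both be polynomials, so the field $\C(z,y^N)\subset K$ is quadratic over $\C(z)$. Let
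$k$ be the least positive integer such that $y^k$ lies in this field. Then $k$ divides
$N$. The norm of $y^k$ to $\C(z)$ is a root of $a_{-N}$, hence a nonzero constant. Let
$v$ be a constant multiple of $y^k$ with norm one. Its trace $v+1/v$ is a polynomial.
An $e$th root of $v$ in $K$ would be a constant multiple of $y^{k/e}$. The minimality
of $k$ now gives the following statement.

\begin{proposition}\label{prop:cos}
In case \textup{(III)}, there are a nonconstant polynomial $P$ and a series
$v\in K\setminus\C(z)$ of positive degree with $v+1/v=2P(z)$. The series $v$ is not a
proper power in $\C(z,v)$. Each element of $G$ multiplies $v$ by a constant, and some
of these constants have infinite order.
\end{proposition}

In this case we define $u(\zeta)$ by $v=e^{iu}$. Then $\cos u=P(z)$, and $G$ acts on $u$
by translations.

\section{Continuation from infinity to the whole relation}\label{sec:global}

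We treat cases (II) and (III) together. Set
\[
 \begin{array}{lllll}
 \text{(II)}&\Theta(u)=u^n,&V=\C,&v=u,&\vartheta(v)=v^n,\\[2pt]
 \text{(III)}&\Theta(u)=\cos u,&V=\Cs,&v=e^{iu},&\vartheta(v)=(v+1/v)/2.
 \end{array}
\]
In either case, $G$ induces infinitely many translations of the group $V$. The curve
$P(z)=\vartheta(v)$ is irreducible, by Propositions~\ref{prop:power}
and~\ref{prop:cos}.

\begin{lemma}\label{lem:fibers}
If $P(z)=P(z')$, then $(z,z')\in R$.
\end{lemma}

\begin{proof}
Outside a finite set $W\subset V$, the curve $P(z)=\vartheta(v)$ is a connected
covering of the $v$-plane. A \emph{lasso} is a loop that runs out to a small circle
about a point of $W$, goes around it, and returns along the same path. The lassos
generate a normal subgroup of the monodromy group. Its orbits on a fiber define an
intermediate connected covering that is unramified over all of $V$. For $V=\C$ this
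covering is trivial. For $V=\Cs$ it adjoins a root of $v$, so it is trivial by
Proposition~\ref{prop:cos}. Products of lassos therefore act transitively on a fiber.

Choose $g\in G$ inducing a translation $\alpha$ of $V$ with
$\alpha(W)\cap W=\varnothing$, and let $X$ be its curve. On a small disk of large
values $v$, the germ $g$ gives holomorphic functions $z(v),z'(v)$ with
\[
 P(z)=\vartheta(v),\qquad P(z')=\vartheta(\alpha v),\qquad (z,z')\in X.
\]
Continue this pair along lassos that avoid $\alpha^{-1}(W)$. The pair remains in $X$,
and $z'$ returns to its initial value. By transitivity, every root of
$P(z)=\vartheta(v)$ is equivalent to the same point $z'(v)$.

Each component of $P(z)=P(z')$ thus has uncountably many points in $R$. It is therefore
one of the curves of $R$.
\end{proof}

It follows that $A=A_1\circ P$ with $A_1$ meromorphic. Put $F=A_1\circ\Theta$, so that
\begin{equation}\label{eq:F}
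 A(z)=F(u)\quad\text{whenever}\quad P(z)=\Theta(u).
\end{equation}
Write $u\approx u'$ if the roots of $P=\Theta(u)$ are equivalent to those of
$P=\Theta(u')$. By Lemma~\ref{lem:fibers}, this is an equivalence relation on $\C$.

Let $X\subset R$ be a curve, and let $\alpha$ be the motion of $u$ induced by one of its
germs. The sets
\[
 (P\times P)(X),\qquad Z_\alpha=\{(\Theta(u),\Theta(\alpha u)):u\in\C\}
\]
are the images of $X$ and $V$ under proper regular maps. Both are thus curves. They
share infinitely many points, so they coincide. Hence $\alpha u\approx u$ for every
$u$, and every pair in $X$ has the form shown in \eqref{eq:model}.

Let $\Gamma$ be generated by these motions and by the deck group of $\Theta$. The latter
consists of the rotations $e^{2\pi ij/n}u$ in case (II), and of the maps
$\pm u+2\pi j$ in case (III). Every element of $\Gamma$ preserves each class of
$\approx$. Therefore $R$ is exactly the relation \eqref{eq:model}.

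The group $\Gamma$ preserves the nonconstant function $F$, so it is discrete. In case
(II) it contains a nonzero translation, which forces $n\in\{1,2,3,4,6\}$. In case (III)
its translations include $2\pi$ and a number outside $2\pi\Q$, so they form a lattice.
Thus $R$ has the form (c).

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
A relation with a transcendental first integral has the form (b) or (c), by
Proposition~\ref{prop:finite} and the preceding argument.

For a rational first integral, the argument is classical. The relation consists of
finitely many curves, none parallel to an axis. Its reduced equation
$\sum_{j=0}^dp_j(z)(z')^j=0$ has degree $d$ in each variable, by symmetry. With finitely
many exceptions, a class has $d$ points, and the quotients $p_j/p_d$ are constant on it.
One quotient $H$ is nonconstant, and its degree is at most $d$. These classes are
therefore full fibers of $H$. Hence the relation has the same components as
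$H(z)=H(z')$.

Conversely, the relations (a) and (b) are algebraic and have the first integral $H$. In
(c), the group $\Gamma$ contains the deck group of the surjection $\Theta$, so
\eqref{eq:model} is an equivalence relation. It is the union of the algebraic sets
$(P\times P)^{-1}(Z_\alpha)$. The Riemann surface $\C/\Gamma$ carries a nonconstant
meromorphic function. Its lift has the form $A_1\circ\Theta$, and $A_1\circ P$ is a first
integral.
\end{proof}

\section{Real arcs and straight lines}\label{sec:real}

We can now turn to level curves. The coordinate $u$ will straighten every algebraic arc
on which the function is real.

\begin{proposition}\label{prop:lines}
Let a transcendental meromorphic function $A$ be real on a finite union $\gamma$ of
algebraic arcs $\gamma_j$. Then one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] A nonconstant polynomial is real on $\gamma$.
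\item[\textup{(ii)}] There are $P,\Theta,\Gamma$ as in
Theorem~\ref{thm:relations}\textup{(c)} and a $\Gamma$-invariant meromorphic function
$F$ satisfying \eqref{eq:F}. For each $j$, a branch of $\Theta^{-1}\circ P$ maps a subarc
of $\gamma_j$ into a line $\ell_j$ on which $F$ is real.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs $(z,\bar z)$ with $z\in\gamma_j$ lie on one curve $X_j$, since the arc is
analytic. This curve is invariant under $(z,w)\mapsto(\bar w,\bar z)$. By the identity
theorem, $A(z)=A^\sharp(w)$ on $X_j$. Hence $X_j$ is proper. Put $X=\bigcup X_j$, and let
$R$ be the equivalence relation generated by
\[
 \{(z,z'):(z,w),(z',w)\in X\text{ for some }w\}.
\]
By \eqref{eq:composite}, this set is a finite union of curves. So $R$ is algebraic, with
first integral $A$.

In case (I), $R$ is a relation $P(z)=P(z')$ by Proposition~\ref{prop:finite}. Averaging
$P(z)$ over the fibers of $w$ gives a polynomial $Q$ with $P(z)=Q(w)$ on $X$. By symmetry,
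$P^\sharp(w)=Q^\sharp(z)$ on $X$. Thus $Q^\sharp$ is constant on the classes of $R$, and is
a polynomial in $P$. The two projections of each $X_j$ have equal degree, so
$\deg Q=\deg P$. We obtain constants $a,b$ with $\overline{P(z)}=aP(z)+b$ on $\gamma$.
Hence $P(\gamma)$ lies in a line, and (i) follows.

In cases (II) and (III), take $P,\Theta,\Gamma,F$ from Section~\ref{sec:global}, and put
$\omega=du$. Each element of $G$ multiplies $\omega$ by a twelfth root of unity. The germ
group of the conjugate relation $\overline R$ acts in the same way on $\omega^\sharp$. By
the symmetry of $X$, the relation $\overline R$ is generated by the pairs $(w,w')$ lying
over a common $z$. Consequently, $X$ carries $R$-equivalent points to
$\overline R$-equivalent points.

Let $f$ be a germ of $X_j$, and let $g\in G$ be aperiodic. Then $fgf^{-1}$ belongs to the
germ group of $\overline R$. Both $\omega$ and $f^*\omega^\sharp$ are therefore invariant
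under $g^{12}$, and they are proportional by Lemma~\ref{lem:constant}. Moreover,
$\omega^{12}=\Psi(z)\,dz^{12}$, where $\Psi$ is the rational function
\[
 \Bigl(\frac{P'}{nP}\Bigr)^{12}P^{12/n}
 \qquad\text{or}\qquad\frac{(P')^{12}}{(1-P^2)^6}.
\]
It follows that $\Psi^\sharp(w)\,dw^{12}$ is a constant multiple of $\Psi(z)\,dz^{12}$ on
one branch of $X_j$, hence on all of $X_j$.

Choose a subarc of $\gamma_j$ near which a branch $u$ of $\Theta^{-1}\circ P$ is conformal.
Along it, $(\overline{du}/du)^{12}$ is constant. The image of the subarc has constant
direction, so it is a segment. By \eqref{eq:F}, $F$ is real on this segment, and hence on
the line containing it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only necessity needs proof. Write the harmonic function as $\im A$, with $A$ entire and
nonconstant. We may assume that $A$ is transcendental and that
Proposition~\ref{prop:lines}(ii) holds. The function $F$ is then entire.

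Let $\Gamma_F\supset\Gamma$ be the discrete group of all motions preserving $F$. By
Liouville's theorem it contains no lattice. Hence $\Theta(u)=u^n$ with $n\le2$. After
scaling $u$ and $P$, the translations in $\Gamma_F$ are $2\pi\Z$. Reflection in $\ell_j$
changes $F$ into $\overline F$. These reflections therefore normalize $\Gamma_F$, and the
product of any two lies in $\Gamma_F$. They all induce the same anticonformal involution of
$\C/\Gamma_F$, which fixes the images of all the lines pointwise.

Suppose that $\Gamma_F$ contains only translations. Then $n=1$, and the quotient is $\Cs$,
with coordinate $e^{iu}$. The involution is a reflection in a line through zero or in a
circle about zero. For a suitable $u_0$, the function $e^{i(u-u_0)}$ is thus real or
unimodular on all the $\ell_j$.

Otherwise $\Gamma_F$ contains a half-turn about some point $u_0$. We take $u_0=0$ if $n=2$.
The quotient is $\C$, with coordinate $\cos(u-u_0)$, and the involution preserves the set
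$\{-1,1\}$ of branch values. Its fixed line is the real or the imaginary axis.

In both cases $\cos2(u-u_0)$ is real on every $\ell_j$, and $P_1=4(u-u_0)^2$ is a
nonconstant polynomial in $z$. So $\cos\sqrt{P_1}$ is real on a subarc of each $\gamma_j$,
and on $\gamma$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
For necessity, we may assume that Proposition~\ref{prop:lines}(ii) holds, with one line
$\ell$. If $P$ maps a subarc into a line or an ellipse, it maps all of $\gamma$ there. In
the case of a line, a nonconstant polynomial is real on $\gamma$.

Let $\Theta(u)=u^n$. If $n=1$ or $0\in\ell$, then $\Theta(\ell)$ lies in a line. Otherwise
scale $u$ and $P$ so that $\ell=1+i\R$. The equation $\re u=1$ persists under continuation
of $u=P^{1/n}$ along $\gamma$, and keeps $P$ away from zero. Thus
$P(\gamma)\subset\Sigma_n$. For $n=2,3$, replace $P$ by $P^2$.

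Let $\Theta(u)=\cos u$. By analyticity, the pairs $(\cos u,\cos\bar u)$ with $u\in\ell$ all
lie on the curve $(P\times P^\sharp)(X_1)$. If $\ell$ were neither horizontal nor vertical,
the points with $\re u\in2\pi\Z$ would give infinitely many pairs on the diagonal. The
curve would be the diagonal, although $\cos u$ is not real on such a line. If $\ell$ is
horizontal, then $\cos\ell$ is an ellipse or a segment. If $\ell$ is the line
$\re u=\theta$, the even function $F$ is real on $\pm\ell$, so it has the periods $4\theta$
and $2\pi$. Hence $k\theta\in\pi\Z$ for some $k\ge1$. Then $\cos ku$ is a nonconstant
polynomial in $P$ that is real on $\gamma$.

For sufficiency, it is enough to find a function $A_1$ that is real on each model curve.
For $\Sigma_n$ with $n=4,6$, take the triangle with vertices $0$, $1$ and
$1+i\tan(\pi/n)$. A noncircular ellipse is similar to $\cos(\R+ib)$ for some $b>0$; take
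the rectangle $[0,\pi]\times[0,b]$. Each polygon tiles the plane by reflections. Its
conformal map onto the upper half-plane extends by reflection to an elliptic function $F$.
This function is real on the lines containing the sides, and is invariant under the deck
group of $\Theta=u^n$ or $\Theta=\cos u$. Hence $F=A_1\circ\Theta$, and $A_1$ is the
required function. For a circle, a M\"obius map suffices.
\end{proof}

\section{Maximum curves and sharpness}\label{sec:examples}

The classification applies to the correspondence studied in \cite{Li}. Let $f$ be a nonzero
entire function that is not a monomial, and put $M_f(r)=\max_{|z|=r}|f(z)|$. The
nonconstant function $A=zf'/f$ is real wherever $|f(z)|=M_f(|z|)$, because the angular
derivative of $|f|$ vanishes there.

\begin{corollary}\label{cor:maximum}
If $|f(z)|=M_f(|z|)$ on an algebraic arc, then a nonconstant rational function is real on
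the arc, or a nonconstant polynomial maps it into a parabola.
\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{prop:lines}(ii) holds with $n\ge3$ or $\Theta=\cos$. The group
$\Gamma$ then contains a lattice, and $F$ is elliptic. On any right half-plane, $u(\zeta)$
takes all values outside a disk in case (II), and all values in a half-plane in case (III).
Choose $\zeta_j$ with $\re\zeta_j\to\infty$ such that the $u(\zeta_j)$ are congruent to one
pole of $F$.

The form $F(u(\zeta))\,d\zeta=d\log f(e^\zeta)$ has only simple poles, with integer
residues. So the pole of $F$ is simple, with residue $\rho\ne0$, and each $\rho/u'(\zeta_j)$
is an integer. But $1/u'$ is a holomorphic function of $z^{-1/m}$ near zero, for some $m$.
These integers therefore converge and are eventually equal, which makes $u'$ constant. In
case (II) this contradicts $\deg u=q>0$. In case (III) it gives $2P=cz^k+c^{-1}z^{-k}$,
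which is not a polynomial.
\end{proof}

\begin{example}[A parabola of maximum points]
Let
\[
 A(z)=1-\cos\pi\sqrt z,\qquad f(z)=\exp\int_0^zA(s)\,\frac{ds}{s}.
\]
The real values of $A$ on $|z|=r$ are $1-\cos\pi\sqrt r$ and
$1-(-1)^j\cosh\pi\sqrt{r-j^2}$, for integers $0\le j\le\sqrt r$. The largest is taken at
$z(r)=r$ if $r\le1$, and at $z(r)=(1\pm i\sqrt{r-1})^2$ if $r\ge1$. Along either path,
$d\log|f|=A\,dr/r$. The function $M_f$ is locally Lipschitz, and for almost every $r$ the
number $rM_f'(r)/M_f(r)$ is the value of $A$ at a maximum point \cite[Section~9]{Li}.
Integration from zero gives $M_f(r)\le|f(z(r))|$. Every point of $\Sigma_2$ is thus a
maximum point.
\end{example}

\begin{example}[Transcendental functions are necessary]
If a rational function $H$ is real on $\Sigma_n$ with $n$ even, then $H(u^n)$ is real on the
lines $\re u=\pm1$. It is periodic, hence constant. So the second alternatives in
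Theorem~\ref{thm:main} and Corollary~\ref{cor:maximum} cannot be omitted.

The quartic $x^4+y^4=1$ has four places at infinity. The map $P(z)=z^2$ sends it into the
ellipse $2(\re P)^2+(\im P)^2=2$, so some nonconstant meromorphic function is real on it.
No nonconstant rational function $H$ is. Indeed, $H(z)=H^\sharp(w)$ would hold on the curve
$z^4+6z^2w^2+w^4=8$. After a real M\"obius change, $H(\infty)=\infty$, and the leading terms
give $|w/z|\to1$ at infinity. On that curve, however, $w^2/z^2\to-3\pm2\sqrt2$.
\end{example}

\section{Relation to earlier work}\label{sec:scope}

The route through conjugate pairs, properness, local parametrizations and continuation
resembles that of Li \cite{Li}. Li continues a bound on the size of fibers from the origin, whereas we
continue a normal form from infinity. The identity $A(z)=A^\sharp(w)$ itself is Schwarz
reflection, and it already underlies \cite{FNS,Flatto}. For real curves,
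Lemma~\ref{lem:proper} is contained in a theorem of Ng--Yao \cite{NY}. Relations with finite
classes are classical; Piene--Shapiro \cite{PS} give a recent treatment.

The germ group at infinity and Lemma~\ref{lem:discrete} are Lysenko's, and the models with
$\Theta(u)=u^n$ appear in his classification for one place at infinity \cite{Lysenko}.
Pulling back along a parabolic orbit is a device of Shcherbakov and Nakai; see
\cite{Nakai}. The polynomial part of $y^N$ is a Faber polynomial, and the congruence in
Section~\ref{sec:multipliers} is Schur's. What is added here is the use of the splitting
\eqref{eq:splitting} in Sections~\ref{sec:parabolic} and~\ref{sec:multipliers}. It treats
all places at infinity together and shows that the list of models is complete. The
level-curve problem for nonalgebraic curves is not addressed.

\paragraph{Disclosure.}
This manuscript was written by an AI system (Claude). Its proofs have not been formally
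verified.

\end{document}
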